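\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P^{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}\ \,}

\begin{document}

\title[A short proof of Gromov compactness for vortices]{A short proof of Gromov compactness\\ for symplectic vortices}
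\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20, 53D45, 58J05}

\begin{abstract}
We give a short proof that a sequence of marked symplectic vortices of bounded energy, with a compact structure group and a closed Hamiltonian target, has a subsequence converging to a polystable vortex. In a suitable gauge the connection and the section are the two components of one pseudoholomorphic curve, and the almost complex structures involved converge in $C^{\infty}$. The theorem then follows from classical Gromov compactness for spheres. The same observation gives removal of singularities, and improves the convergence of the bubbles from $C^{1}$ to $C^{\infty}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{SecIntro}

The \emph{symplectic vortex equations}
\begin{equation}\label{EqVortex}
\bar\partial_{J,A}(u)=0,\qquad F_{A}+\mu(u)\dvol_{\Sigma}=0
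\end{equation}
couple a connection $A$ on a principal $G$-bundle $P$ over a closed Riemann surface $\Sigma$ to an equivariant map $u$ from $P$ to a Hamiltonian $G$-manifold $(M,\omega,\mu)$. They were introduced by Cieliebak, Gaio, and Salamon \cite{CGS} and by Mundet i Riera \cite{MThesis,M}. Cieliebak, Gaio, Mundet i Riera, and Salamon \cite{CGMS} showed that solutions of bounded energy form a compact space modulo gauge when $M$ is symplectically aspherical. In general spheres bubble off. Mundet i Riera constructed a compactification by cusp curves, for circle actions in \cite{M} and for compact connected groups in \cite[Ch.\,4]{MThesis}. For circle actions, Mundet i Riera and Tian \cite{MT} allowed the surface to degenerate as well. Ott \cite{Ott} proved Gromov convergence to polystable vortices for compact groups and marked surfaces. These results underlie gauged Gromov--Witten theory, see \cite{Woodward}.

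The proofs of Mundet i Riera and of Ott regard $u$ as a pseudoholomorphic section of $P\times_{G}M$, for an almost complex structure $J_{A}$ built from $A$. The curvature of a sequence of vortices is bounded, but it does not converge uniformly when a bubble forms. The structures $J_{A_{\nu}}$ are therefore controlled only in $W^{1,p}$, and the classical compactness theorem does not apply to them. Mundet i Riera overcomes this with the theory of Ivashkovich and Shevchishin \cite{IS} for continuous almost complex structures. Ott derives a mean value inequality for vortices and uses it to redo removal of singularities, the decay estimates on annuli, and the construction of the bubble tree.

The purpose of this article is to prove Ott's theorem without any of this analysis. \emph{We treat the connection as a component of the curve.} Write $A=\Phi\,ds+\Psi\,dt$ in a chart. The second vortex equation prescribes the curl of $A$ and a gauge condition prescribes its divergence. Together they form a Cauchy--Riemann equation for $a=\Phi-i\Psi$, whose right-hand side is a smooth function of $(z,a,u)$. Hence $z\mapsto(z,a(z),u(z))$ is a pseudoholomorphic curve, and its almost complex structure depends on the vortex only through the gauge condition, which can be arranged to converge in $C^{\infty}$. The new component $a$ takes values in a vector space, so it contributes nothing to the bubbles.

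Besides linear elliptic theory, we use weak Uhlenbeck compactness and three textbook theorems about \emph{smooth} almost complex structures on closed symplectic manifolds. They are stated below as Theorems \ref{ThmUhlenbeck}, \ref{ThmClassical}, and \ref{ThmSpheres}. We use no result about vortices and none about non-smooth almost complex structures.

Several ingredients are borrowed. The graph construction is Gromov's \cite{Gromov}. The elliptic system formed by the vortex equations and the Coulomb condition is used for bootstrapping in \cite{CGMS,Ott}. Solving a gauge condition modulo a finite-dimensional space is an instance of the Kuranishi method \cite[Sec.\,4.2]{DK}. In a related spirit, Song and Wang \cite{SW} treat the section of a gauge-fixed Yang--Mills--Higgs field as an approximate harmonic map. We have not found the passage to the curve $(z,a,u)$ in the literature.

\smallskip

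We turn to the statements, which follow the conventions of \cite{Ott}. Let $G$ be a compact Lie group, and identify its Lie algebra $\g$ with $\g^{*}$ by an invariant inner product. Let $(M,\omega,\mu)$ be a closed Hamiltonian $G$-manifold and $J$ a smooth invariant $\omega$-compatible almost complex structure. Norms on $M$ refer to the metric $\omega(\cdot,J\cdot)$, and $X_{\xi}$ is the vector field generated by $\xi\in\g$. We write $B_{\rho}\subset\C$ for the closed disk of radius $\rho$ about $0$, and $B=B_{1}$.

Given a smooth function $\lambda\colon B\to(0,\infty)$, a \emph{vortex on $U\subset B$} is a smooth solution $(\Phi,\Psi,u)\colon U\to\g\times\g\times M$ of
\begin{equation}\label{EqLocal}
\begin{split}
\partial_{s}u+X_{\Phi}(u)+J\bigl(\partial_{t}u+X_{\Psi}(u)\bigr)&=0,\\
\partial_{s}\Psi-\partial_{t}\Phi+[\Phi,\Psi]+\lambda^{2}\mu(u)&=0,
\end{split}
\end{equation}
where $z=s+it$. Its energy is the integral over $U$ of
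\begin{equation}\label{EqDensity}
e=|\partial_{s}u+X_{\Phi}(u)|^{2}+\lambda^{2}|\mu(u)|^{2}.
\end{equation}
Our first result is \cite[Thm.\,1.1]{Ott}.

\begin{theorem}[Removal of singularities]\label{ThmRemoval}
Let $(\Phi,\Psi,u)$ be a vortex of finite energy on $B\setminus\{0\}$ such that $\Phi$ and $\Psi$ extend continuously to $B$. Then $u$ is of class $W^{1,p}$ on $B$ for every real $p>2$.
\end{theorem}

Now fix a closed Riemann surface $\Sigma$ with an area form $\dvol_{\Sigma}$, and a principal $G$-bundle $P\to\Sigma$. We identify equivariant maps $P\to M$ with sections of $P(M)=P\times_{G}M$. Put $d_{A}u=du+X_{A}(u)$, and let $\bar\partial_{J,A}(u)$ be its complex antilinear part. A \emph{vortex} is a smooth solution $(A,u)$ of \eqref{EqVortex}, and its \emph{energy} on $U\subset\Sigma$ is
\[
E(A,u;U)=\int_{U}\Bigl(\tfrac12|d_{A}u|^{2}+|\mu(u)|^{2}\Bigr)\dvol_{\Sigma}.
\]
We omit $U$ if $U=\Sigma$. The equations and the energy are invariant under the gauge action $g^{*}(A,u)=(g^{-1}Ag+g^{-1}dg,\,g^{-1}u)$. An \emph{$n$-marked vortex} is a vortex together with $n$ distinct points of $\Sigma$.

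A \emph{chart} is a smooth embedding $\varphi\colon B\to\Sigma$, holomorphic in the interior, together with a trivialization of $\varphi^{*}P$. In a chart we write $A=\Phi\,ds+\Psi\,dt$ and $\dvol_{\Sigma}=\lambda^{2}\,ds\wedge dt$. Then \eqref{EqVortex} becomes \eqref{EqLocal}, and the two notions of energy agree.

A \emph{marked nodal curve} over a finite tree consists of a Riemann surface $\Sigma_{\alpha}$ for each vertex $\alpha$, a nodal point $z_{\alpha\beta}\in\Sigma_{\alpha}$ for each ordered pair of adjacent vertices, and marked points $z_{i}\in\Sigma_{\alpha_{i}}$. The nodal and marked points on a component are called \emph{special}, and must be distinct. The set of nodal points on $\Sigma_{\alpha}$ is denoted by $Z_{\alpha}$. For arbitrary $\alpha\neq\beta$, we let $z_{\alpha\beta}\in Z_{\alpha}$ be the point belonging to the first edge of the path from $\alpha$ to $\beta$.

\begin{definition}[Polystable vortices]\label{DefPolystable}
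A \emph{polystable vortex} consists of a marked nodal curve over a tree with vertex set $\{0\}\sqcup V_{S}$, where $\Sigma_{0}=\Sigma$ and $\Sigma_{\alpha}=\CP$ for $\alpha\in V_{S}$, a vortex $(A,u_{0})$, and $J$-holomorphic spheres $u_{\alpha}\colon\Sigma_{\alpha}\to P(M)_{z_{0\alpha}}\cong M$ for $\alpha\in V_{S}$, subject to two conditions.
\begin{description}[leftmargin=0.7cm,itemsep=0.5ex]
\item[(Connectedness)] $u_{\alpha}(z_{\alpha\beta})=u_{\beta}(z_{\beta\alpha})$ whenever $\alpha$ and $\beta$ are adjacent.
\item[(Polystability)] If $\alpha\in V_{S}$ and $u_{\alpha}$ is constant, then $\Sigma_{\alpha}$ has at least three special points.
\end{description}
Its energy is $E(A,\mathbf{u})=E(A,u_{0})+\sum_{\alpha\in V_{S}}E(u_{\alpha})$, where $E(u_{\alpha})=\int u_{\alpha}^{*}\omega$.
\end{definition}

Let $B_{r}(\zeta)\subset\Sigma$ be the closed geodesic disk of radius $r$ about $\zeta$, and identify $\CP$ with $\C\cup\{\infty\}$. Convergence in $C^{k}_{\loc}$ means $C^{k}$-convergence on compact subsets.

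\begin{definition}[Gromov convergence]\label{DefConvergence}
A sequence of $n$-marked vortices $(A_{\nu},u_{\nu},z_{1}^{\nu},\dots,z_{n}^{\nu})$ \emph{Gromov converges} to a polystable vortex if there are smooth gauge transformations $g_{\nu}$, a small $r>0$, charts $\varphi_{\zeta}\colon B\to B_{r}(\zeta)$ for $\zeta\in Z_{0}$ with $\varphi_{\zeta}(0)=\zeta$ and $B_{r}(\zeta)\cap Z_{0}=\{\zeta\}$, and M\"obius transformations $\phi_{\alpha}^{\nu}$ for $\alpha\in V_{S}$, with the following properties.
\begin{description}[leftmargin=0.7cm,itemsep=0.5ex]
\item[(Map)] $g_{\nu}^{*}A_{\nu}\to A$ in $C^{0}(\Sigma)$, and $g_{\nu}^{*}(A_{\nu},u_{\nu})\to(A,u_{0})$ in $C^{\infty}_{\loc}(\Sigma\setminus Z_{0})$. For $\alpha\in V_{S}$, the rescaled maps $(g_{\nu}^{-1}u_{\nu})\circ\varphi_{z_{0\alpha}}\circ\phi_{\alpha}^{\nu}$ converge to $u_{\alpha}$ in $C^{1}_{\loc}(\Sigma_{\alpha}\setminus Z_{\alpha})$.
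\item[(Energy)] $E(A_{\nu},u_{\nu})\to E(A,\mathbf{u})$.
\item[(Rescaling)] For $\alpha\in V_{S}$ we have $\phi_{\alpha}^{\nu}\to0$ in $C^{\infty}_{\loc}(\C)$. For adjacent $\alpha,\beta\in V_{S}$ we have $(\phi_{\alpha}^{\nu})^{-1}\circ\phi_{\beta}^{\nu}\to z_{\alpha\beta}$ in $C^{\infty}_{\loc}(\Sigma_{\beta}\setminus\{z_{\beta\alpha}\})$.
\item[(Marked point)] If $\alpha_{i}=0$, then $z_{i}^{\nu}\to z_{i}$. If $\alpha_{i}=\alpha\in V_{S}$, then $(\varphi_{z_{0\alpha}}\circ\phi_{\alpha}^{\nu})^{-1}(z_{i}^{\nu})\to z_{i}$.
\end{description}
\end{definition}

The main result is the following. Its first sentence is the main theorem of \cite{Ott}.

\begin{theorem}[Gromov compactness]\label{ThmMain}
For every $n\geq0$, every sequence of $n$-marked vortices with $\sup_{\nu}E(A_{\nu},u_{\nu})<\infty$ has a Gromov convergent subsequence. Moreover, the rescaled maps in \textup{(Map)} can be arranged to converge in $C^{\infty}_{\loc}(\Sigma_{\alpha}\setminus Z_{\alpha})$.
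\end{theorem}

In Section \ref{SecCurves} we fix the gauge and turn vortices into pseudoholomorphic curves. Section \ref{SecRemoval} proves Theorem \ref{ThmRemoval}, which is not needed afterwards. The proof of Theorem \ref{ThmMain} has two parts: Section \ref{SecModulo} produces the limit vortex, and Section \ref{SecGromov} produces the bubble trees.

\section{Vortices as pseudoholomorphic curves}\label{SecCurves}

This section contains the reduction to curve theory. We first find a gauge in which the divergence of the connections converges smoothly. We then show that in such a gauge the pair $(A,u)$ solves an inhomogeneous Cauchy--Riemann equation.

\subsection{Gauge fixing}

Fix any smooth connection $A_{0}$ on $P$ and write $D=d_{A_{0}}$. Embed $G$ in a unitary group. Gauge transformations and sections of $\ad P$ are then sections of a bundle of matrix algebras, and
\[
g^{*}(A_{0}+c)=A_{0}+g^{-1}Dg+g^{-1}cg.
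\]

\begin{lemma}\label{LemGauge}
Let $6\le p<\infty$.
\begin{enumerate}[leftmargin=1cm,itemsep=0.5ex]
\item Let $A_{\nu}$ be connections of class $L^{p}$ that converge in $L^{p}$. For large $\nu$ there are gauge transformations $g_{\nu}$ of class $W^{1,p}$ such that $b_{\nu}=g_{\nu}^{*}A_{\nu}-A_{0}$ converges in $L^{p}$, and $D^{*}b_{\nu}$ is smooth and converges in $C^{\infty}$.
\item Let $g$ be a gauge transformation of class $W^{1,p}$. If $A$ and $D^{*}(g^{*}A-A_{0})$ are smooth on an open set $U$, then so is $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i): Write $A_{\nu}=A_{0}+c_{\nu}$ with $c_{\nu}\to c_{\infty}$. Since $W^{1,p}$ is a Banach algebra acting on $L^{p}$, the formula
\[
\mathcal{F}(\xi,c)=D^{*}\bigl(e^{-\xi}De^{\xi}+e^{-\xi}c\,e^{\xi}\bigr)
\]
defines a smooth map $W^{1,p}(\ad P)\times L^{p}(T^{*}\Sigma\otimes\ad P)\to W^{-1,p}(\ad P)$. Its partial derivative in $\xi$ at $(0,c_{\infty})$ is
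\[
L\xi=D^{*}D\xi+D^{*}[c_{\infty},\xi].
\]
The embedding $W^{1,p}\subset C^{0}$ is compact, so $L$ is a compact perturbation of the isomorphism $D^{*}D+1\colon W^{1,p}\to W^{-1,p}$ and hence Fredholm. Smooth sections are dense in $W^{-1,p}$. There is thus a finite-dimensional space $K$ of smooth sections such that $(\xi,k)\mapsto L\xi-k$ maps $W^{1,p}\times K$ onto $W^{-1,p}$, with finite-dimensional kernel. By the implicit function theorem, the equation
\[
\mathcal{F}(\xi,c)=\eta+k
\]
has a solution $(\xi,k)\in W^{1,p}\times K$ depending continuously on $(c,\eta)$, for $c$ near $c_{\infty}$ in $L^{p}$ and $\eta$ near $D^{*}c_{\infty}$ in $W^{-1,p}$. Fix one such $\eta$ that is smooth. Let $(\xi_{\nu},k_{\nu})$ be the solution for $(c_{\nu},\eta)$, and put $g_{\nu}=e^{\xi_{\nu}}$. Then $g_{\nu}$ converges in $W^{1,p}$, so $b_{\nu}$ converges in $L^{p}$. Since $\dim K<\infty$, the sections $D^{*}b_{\nu}=\eta+k_{\nu}$ converge in $C^{\infty}$.

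\smallskip\noindent
Proof of (ii): Put $c=A-A_{0}$ and $b=g^{*}A-A_{0}$, so that $Dg=gb-cg$. Applying $D^{*}$ on $U$ gives
\[
D^{*}Dg=g\,D^{*}b-\langle Dg,b\rangle-D^{*}(cg),
\]
where the bracket is the matrix product contracted with the metric. Substitute $b=g^{\dagger}(Dg+cg)$ in the middle term, with $g^{\dagger}=g^{-1}$ the adjoint matrix. The right-hand side becomes a polynomial in $g$, $g^{\dagger}$, and $Dg$ with smooth coefficients, of degree two in $Dg$. It lies in $L^{p/2}_{\loc}$, so $g\in W^{2,p/2}_{\loc}\subset C^{1,1/3}_{\loc}$. Repeated use of Schauder regularity shows that $g$ is smooth.
\end{proof}

\begin{theorem}[{Uhlenbeck \cite{Uhlenbeck}, see \cite[Thm.\,A]{Wehrheim}}]\label{ThmUhlenbeck}
Let $2<p<\infty$, and let $A_{\nu}$ be connections of class $W^{1,p}$ on $P$ whose curvatures are bounded in $L^{p}$. After passing to a subsequence, there are gauge transformations $g_{\nu}$ of class $W^{2,p}$ such that $g_{\nu}^{*}A_{\nu}$ converges weakly in $W^{1,p}$.
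\end{theorem}

\begin{proposition}\label{PropGauge}
Let $(A_{\nu},u_{\nu})$ be a sequence of vortices. After passing to a subsequence and applying smooth gauge transformations, the following holds.
\begin{description}[leftmargin=0.7cm,itemsep=0.5ex]
\item[(G1)] $A_{\nu}-A_{0}$ is bounded in $W^{1,3}$ and converges in $C^{0}$.
\item[(G2)] $D^{*}(A_{\nu}-A_{0})$ converges in $C^{\infty}$.
\end{description}
\end{proposition}

\begin{proof}
By \eqref{EqVortex} and compactness of $M$, the curvatures are uniformly bounded. Apply Theorem \ref{ThmUhlenbeck} with $p=6$. The resulting connections converge in $L^{6}$ by Rellich's theorem, so we may apply Lemma \ref{LemGauge}\,(i) to them. The composite gauge transformations are smooth by Lemma \ref{LemGauge}\,(ii). In the new gauge (G2) holds, and $b_{\nu}=A_{\nu}-A_{0}$ converges in $L^{6}$. Hence
\[
Db_{\nu}=F_{A_{\nu}}-F_{A_{0}}-\tfrac12[b_{\nu}\wedge b_{\nu}]
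\]
is bounded in $L^{3}$. The elliptic estimate for $(D,D^{*})$ bounds $b_{\nu}$ in $W^{1,3}$, and this space embeds compactly in $C^{0}$.
\end{proof}

\subsection{The graph construction}

We recall Gromov's construction in the form we need. Let $(N,\omega_{N})$ be a closed symplectic manifold with a compatible almost complex structure $I$. A \emph{perturbation} is a smooth family of vector fields $h(z,\cdot)$ on $N$, parametrized by $z\in\C$ and vanishing for $|z|\ge1$. It determines an equation
\begin{equation}\label{EqCR}
\partial_{s}w+I(w)\,\partial_{t}w=h(z,w)
\end{equation}
for maps $w$ from open subsets of $\C$ to $N$. It also determines a smooth almost complex structure $I_{h}$ on $\CP\times N$, given over $\C$ by
\[
I_{h}\partial_{s}=\partial_{t}-Ih,\qquad I_{h}\partial_{t}=-\partial_{s}-h,\qquad I_{h}|_{TN}=I,
\]
and equal to the product structure for $|z|\geq1$. The projection $\pr\colon\CP\times N\to\CP$ is holomorphic. If $h_{\nu}\to h$ in $C^{\infty}$, then $I_{h_{\nu}}\to I_{h}$ in $C^{\infty}$. Let $\sigma$ be the Fubini--Study form.

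\begin{lemma}\label{LemGraph}
\begin{enumerate}[leftmargin=1cm,itemsep=0.5ex]
\item A map $w$ solves \eqref{EqCR} if and only if its graph $z\mapsto(z,w(z))$ is $I_{h}$-holomorphic.
\item For each uniformly bounded family of perturbations $h$ there is $\kappa>0$ such that $\Omega=\kappa\sigma\oplus\omega_{N}$ tames all the $I_{h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph is holomorphic if and only if $I_{h}(\partial_{t}+\partial_{t}w)=-\partial_{s}-\partial_{s}w$, which is \eqref{EqCR}. For (ii), write $I_{h}(\tau,v)=(i\tau,Iv+\ell_{h}\tau)$, where $|\ell_{h}\tau|\le C|\tau|$ with a uniform constant $C$. Then
\[
\Omega\bigl((\tau,v),I_{h}(\tau,v)\bigr)\ge\kappa|\tau|^{2}+|v|^{2}-C|\tau||v|,
\]
and this is positive definite for $\kappa>C^{2}/4$.
\end{proof}

The \emph{energy} of a pseudoholomorphic curve $f$ is $\int f^{*}\Omega$. For the graph of $w$ it is at most a constant times $1+\|dw\|_{L^{2}}^{2}$. The next theorem combines \cite[Thms.\,4.1.2 and 4.6.1]{MS}.

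\begin{theorem}[McDuff and Salamon]\label{ThmClassical}
Let $(W,\Omega)$ be a closed symplectic manifold, and let $I_{\nu}\to I_{\infty}$ in $C^{\infty}$, all of these being smooth $\Omega$-tame almost complex structures. Let $U\subset\C$ be an open disk about $0$.
\begin{enumerate}[leftmargin=1cm,itemsep=0.5ex]
\item An $I_{\infty}$-holomorphic map $U\setminus\{0\}\to W$ of finite energy extends smoothly to $U$.
\item Let $f_{\nu}\colon U\to W$ be $I_{\nu}$-holomorphic with bounded energy. Then there are a smooth $I_{\infty}$-holomorphic map $f\colon U\to W$ and a finite set $Z\subset U$ such that a subsequence of $f_{\nu}$ converges to $f$ in $C^{\infty}_{\loc}(U\setminus Z)$.
\end{enumerate}
\end{theorem}

\subsection{The connection as part of the curve}\label{SubSecKey}

Fix a chart and write $A_{0}=\Phi_{0}\,ds+\Psi_{0}\,dt$. The coordinate expression for $D^{*}$ shows that any connection $A=\Phi\,ds+\Psi\,dt$ satisfies
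\begin{equation}\label{EqDiv}
\partial_{s}\Phi+\partial_{t}\Psi+[\Phi_{0},\Phi]+[\Psi_{0},\Psi]=\theta,
\end{equation}
where $\theta=\partial_{s}\Phi_{0}+\partial_{t}\Psi_{0}-\lambda^{2}D^{*}(A-A_{0})$. Put
\[
a=\Phi-i\Psi\in\g_{\C}=\g\otimes\C .
\]
We have $\partial_{s}a+i\partial_{t}a=(\partial_{s}\Phi+\partial_{t}\Psi)-i(\partial_{s}\Psi-\partial_{t}\Phi)$. Hence \eqref{EqLocal} and \eqref{EqDiv} together say that
\begin{equation}\label{EqKey}
\begin{split}
\partial_{s}a+i\,\partial_{t}a&=\theta-[\Phi_{0},\Phi]-[\Psi_{0},\Psi]+i[\Phi,\Psi]+i\lambda^{2}\mu(u),\\
\partial_{s}u+J\,\partial_{t}u&=-X_{\Phi}(u)-JX_{\Psi}(u).
\end{split}
\end{equation}
No derivatives of $a$ or $u$ occur on the right. For a given smooth function $\theta\colon B\to\g$, the right-hand side is therefore a smooth vector field $H_{\theta}(z,\cdot)$ on $\g_{\C}\times M$, evaluated at $(a,u)$.

It remains to make the target compact. Given $R>0$, choose a lattice in $\g_{\C}$ so sparse that the closed ball of radius $2R$ embeds in the quotient torus $\T$, and identify this ball with its image. Let $\omega_{\T}$ be the flat K\"ahler form, and set
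\[
N=\T\times M,\qquad\omega_{N}=\omega_{\T}\oplus\omega,\qquad I=i\oplus J.
\]
Fix a cutoff function of $(z,a)$ that equals $1$ on $\{|z|\le\frac12,\ |a|\le R\}$ and has compact support in $\{|z|<1,\ |a|<2R\}$. Its product with $H_{\theta}$ is a perturbation $h_{\theta}$ on $N$. We have proved the following.

\begin{proposition}\label{PropKey}
Let $\theta\colon B\to\g$ be smooth. Let $(\Phi,\Psi,u)$ be a vortex on an open subset of $B_{1/2}$ that satisfies \eqref{EqDiv} and $|a|\le R$. Then $w=(a,u)$ solves \eqref{EqCR} with $h=h_{\theta}$. If $\theta_{\nu}\to\theta$ in $C^{\infty}(B)$, then $h_{\theta_{\nu}}\to h_{\theta}$ in $C^{\infty}$.
\end{proposition}

\section{Removal of singularities}\label{SecRemoval}

As a first application we reduce Theorem \ref{ThmRemoval} to Theorem \ref{ThmClassical}\,(i).

\begin{proof}[Proof of Theorem \ref{ThmRemoval}]
It suffices to treat $p\ge6$. Multiply $\Phi\,ds+\Psi\,dt$ by a cutoff function that equals $1$ on $B_{1/2}$ and is supported in the interior of $B$. This gives a continuous connection $A$ on the trivial bundle over $\CP$, smooth away from $0$. Apply Lemma \ref{LemGauge} to the constant sequence $A$, with $A_{0}$ the trivial connection. We obtain $g\in W^{1,p}(\CP,G)$, smooth away from $0$, such that $g^{*}A\in L^{p}$ and $d^{*}(g^{*}A)$ is smooth on all of $\CP$.

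The transformed vortex $(\Phi',\Psi',u')=g^{*}(\Phi,\Psi,u)$ thus satisfies \eqref{EqDiv} on $B_{1/2}\setminus\{0\}$, with $\Phi_{0}=\Psi_{0}=0$ and with $\theta$ smooth on $B$. So $a=\Phi'-i\Psi'\in L^{p}$ satisfies the first equation of \eqref{EqKey} away from $0$, with right-hand side in $L^{3}$. This equation also holds across $0$ in the sense of distributions. Indeed, cutting off a test function at distance $\eps$ from $0$ causes an error of at most $C\|a\|_{L^{2}(B_{2\eps})}$, which tends to zero. Elliptic regularity gives $a\in W^{1,3}(B_{1/4})$. In particular $a$ is bounded on $B_{1/4}$, and finiteness of the energy then gives $du'\in L^{2}(B_{1/4})$.

By Proposition \ref{PropKey} and Lemma \ref{LemGraph}, the graph of $(a,u')$ over $B_{1/4}\setminus\{0\}$ is a curve of finite energy for a smooth tame almost complex structure. It extends smoothly over $0$ by Theorem \ref{ThmClassical}\,(i). Hence $u=gu'$ is of class $W^{1,p}$.
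\end{proof}

\section{Convergence modulo bubbling}\label{SecModulo}

From now on $(A_{\nu},u_{\nu})$ is a sequence of vortices of bounded energy. By Proposition \ref{PropGauge} we may assume (G1) and (G2), and no further gauge transformations will be applied. Let $A$ be the $C^{0}$-limit of $A_{\nu}$.

Consider any chart. By (G1) the functions $a_{\nu}=\Phi_{\nu}-i\Psi_{\nu}$ are bounded by some constant $R$. By (G2) the functions $\theta_{\nu}$ in \eqref{EqDiv} converge in $C^{\infty}(B)$. Proposition \ref{PropKey} therefore shows that
\begin{equation}\label{EqSequence}
\text{$w_{\nu}=(a_{\nu},u_{\nu})$ solves \eqref{EqCR} on $B_{1/2}$ with $h=h_{\nu}$,}
\end{equation}
where the perturbations $h_{\nu}=h_{\theta_{\nu}}$ converge in $C^{\infty}$. Moreover, (G1) and the energy bound give
\begin{equation}\label{EqBounds}
\sup_{\nu}\Bigl(\|a_{\nu}\|_{W^{1,3}(B)}+\|du_{\nu}\|_{L^{2}(B)}\Bigr)<\infty .
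\end{equation}

\begin{proposition}[Convergence modulo bubbling]\label{PropModulo}
The connection $A$ is smooth. There are a smooth section $u_{0}$ of $P(M)$ and a finite set $Z\subset\Sigma$ such that $(A,u_{0})$ is a vortex and a subsequence of $(A_{\nu},u_{\nu})$ converges to $(A,u_{0})$ in $C^{\infty}_{\loc}(\Sigma\setminus Z)$.
\end{proposition}

\begin{proof}
Let $U$ be the interior of $B_{1/2}$, and choose finitely many charts $\varphi$ such that the sets $\varphi(U)$ cover $\Sigma$. By \eqref{EqSequence}, \eqref{EqBounds}, and Lemma \ref{LemGraph}, Theorem \ref{ThmClassical}\,(ii) applies to the graphs of $w_{\nu}$ in each chart. So a subsequence of $w_{\nu}$ converges in $C^{\infty}_{\loc}$, away from a finite set, to a map $(a,u)$ that is smooth on all of $U$.

By continuity, $a$ represents $A$ on all of $U$, so $A$ is smooth. The local sections $u$ agree on overlaps away from finite sets, hence everywhere, and define $u_{0}$. The equations \eqref{EqVortex} hold for $(A,u_{0})$ away from a finite set, and hence on $\Sigma$.
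\end{proof}

\section{Gromov compactness}\label{SecGromov}

We now construct the bubble trees. Near each point where a tree may form, we extend the graph of $w_{\nu}$ to a pseudoholomorphic sphere. The compactness theorem in genus zero can then be quoted as it stands, marked points included.

\subsection{Stable maps}

A \emph{stable map} of genus zero to an almost complex manifold consists of a marked nodal curve with components $\Sigma_{\alpha}=\CP$ and of pseudoholomorphic spheres $f_{\alpha}$. These must agree at corresponding nodal points, and each constant component must have at least three special points. The following statement is contained in \cite[Thm.\,5.3.1, with Def.\,5.2.1 and Thm.\,5.2.2]{MS}.

\begin{theorem}[McDuff and Salamon]\label{ThmSpheres}
Let $(W,\Omega)$ and $I_{\nu}\to I_{\infty}$ be as in Theorem \ref{ThmClassical}. Let $f_{\nu}\colon\CP\to W$ be $I_{\nu}$-holomorphic spheres of bounded energy, each with $m\geq0$ distinct marked points $y_{i}^{\nu}$, and all nonconstant. After passing to a subsequence, there are an $I_{\infty}$-holomorphic stable map $(f_{\alpha},z_{\alpha\beta},\alpha_{i},z_{i})$ and M\"obius transformations $\phi_{\alpha}^{\nu}$ such that:
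\begin{description}[leftmargin=0.7cm,itemsep=0.5ex]
\item[(S1)] $f_{\nu}\circ\phi_{\alpha}^{\nu}\to f_{\alpha}$ in $C^{\infty}_{\loc}(\Sigma_{\alpha}\setminus Z_{\alpha})$ for all $\alpha$;
\item[(S2)] $(\phi_{\alpha}^{\nu})^{-1}\circ\phi_{\beta}^{\nu}\to z_{\alpha\beta}$ in $C^{\infty}_{\loc}(\Sigma_{\beta}\setminus\{z_{\beta\alpha}\})$ for all $\alpha\ne\beta$;
\item[(S3)] $(\phi_{\alpha_{i}}^{\nu})^{-1}(y_{i}^{\nu})\to z_{i}$ for all $i$;
\item[(S4)] $[f_{\nu}]=\sum_{\alpha}[f_{\alpha}]$ in $H_{2}(W;\mathbb{Z})$ for large $\nu$.
\end{description}
\end{theorem}

\subsection{Closing up a disk}

The next lemma is a cutoff argument. The error made by cutting off converges smoothly, so it can be absorbed into the perturbation.

\begin{lemma}\label{LemClosing}
Let $h_{\nu}$ be perturbations on $N$ that converge in $C^{\infty}$, and let $U$ be the interior of $B_{1/2}$. Let $w_{\nu}\colon U\to N$ solve \eqref{EqCR} with $h=h_{\nu}$, and suppose that $w_{\nu}$ converges in $C^{\infty}_{\loc}(U\setminus\{0\})$ to a smooth map $w\colon U\to N$. Then there is $0<\rho<1/4$ such that, for large $\nu$, the restriction of $w_{\nu}$ to $B_{\rho}$ extends to a smooth map $v_{\nu}\colon\CP\to N$ with the following properties.
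\begin{enumerate}[leftmargin=1cm,itemsep=0.5ex]
\item $v_{\nu}$ converges in $C^{\infty}_{\loc}(\CP\setminus\{0\})$ to a smooth map $v\colon\CP\to N$.
\item The graph of $v_{\nu}$ is $I_{k_{\nu}}$-holomorphic, for perturbations $k_{\nu}$ that converge in $C^{\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify a neighborhood of $w(0)$ with $\R^{d}$, so that $w(0)$ is the origin, and let $Q\subset\R^{d}$ be the open unit ball. Choose $\rho<1/4$ with $w(B_{2\rho})\subset Q$. For large $\nu$, the map $w_{\nu}$ sends the annulus $Y=\{\rho\le|z|\le2\rho\}$ into $Q$. Let $\chi\colon\C\to[0,1]$ be smooth, equal to $1$ near $B_{\rho}$, and supported in the interior of $B_{2\rho}$. Define $v_{\nu}$ to be $w_{\nu}$ on $B_{\rho}$, to be $\chi w_{\nu}$ on $Y$, and to be the origin elsewhere. Define $v$ from $w$ in the same way. Then (i) holds, and $v_{\nu}(Y)\subset Q$.

The error
\[
\delta_{\nu}(z)=\partial_{s}v_{\nu}+I(v_{\nu})\,\partial_{t}v_{\nu}-\chi(z)\,h_{\nu}(z,v_{\nu})
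\]
is supported in the interior of $Y$. We may thus regard it as a function $\C\to\R^{d}$, and it converges in $C^{\infty}$ by (i). Choose $\chi'\in C^{\infty}_{c}(\R^{d})$ equal to $1$ on $Q$, and put
\[
k_{\nu}(z,y)=\chi(z)\,h_{\nu}(z,y)+\chi'(y)\,\delta_{\nu}(z),
\]
where the second term is extended by zero outside the coordinate neighborhood. Then $v_{\nu}$ solves \eqref{EqCR} with $h=k_{\nu}$. It is constant near $\infty$, so (ii) follows from Lemma \ref{LemGraph}\,(i).
\end{proof}

\subsection{Proof of Gromov compactness}

We prove Theorem \ref{ThmMain} in five steps, passing to subsequences without comment. The gauge transformations are those of Proposition \ref{PropGauge}, which have already been applied. Let $(A,u_{0})$ and $Z$ be as in Proposition \ref{PropModulo}.

\step{1} \emph{Localization.} We may assume that each sequence of marked points $z_{i}^{\nu}$ converges in $\Sigma$. Let $S$ be the union of $Z$ and the set of these limits. Choose $r>0$ so small that the disks $B_{r}(\zeta)$, $\zeta\in S$, are embedded and disjoint. For each $\zeta\in S$, the Riemann mapping theorem for smoothly bounded domains gives a chart $\varphi_{\zeta}$ from $B$ onto $B_{r}(\zeta)$ with $\varphi_{\zeta}(0)=\zeta$.

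Fix $\zeta\in S$ for now and work in this chart. By \eqref{EqSequence} and Proposition \ref{PropModulo}, Lemma \ref{LemClosing} applies to $w_{\nu}=(a_{\nu},u_{\nu})$. Let
\[
f_{\nu}\colon\CP\to\CP\times N
\]
be the graph of the extension $v_{\nu}$, and choose $\Omega$ by Lemma \ref{LemGraph}\,(ii) so that it tames all $I_{k_{\nu}}$ and their limit. The energy of $f_{\nu}$ is bounded: on $B_{\rho}$ by \eqref{EqBounds}, and elsewhere by Lemma \ref{LemClosing}\,(i). Mark the points $y_{i}^{\nu}=\varphi_{\zeta}^{-1}(z_{i}^{\nu})$ for those $i$ with $z_{i}^{\nu}\to\zeta$. They are distinct and tend to $0$. Theorem \ref{ThmSpheres} yields a stable map $(f_{\alpha})$ over a tree $T_{\zeta}$ and M\"obius transformations $\phi_{\alpha}^{\nu}$.

\step{2} \emph{The root.} The maps $\pr\circ f_{\alpha}\colon\CP\to\CP$ are holomorphic, and by (S4) their degrees add up to $1$. So exactly one of them is a M\"obius transformation and the others are constant. Call the corresponding vertex $0$. By (S1), the transformations $\phi_{0}^{\nu}=\pr\circ f_{\nu}\circ\phi_{0}^{\nu}$ converge to $\pr\circ f_{0}$ away from a finite set, and hence in $\mathrm{PSL}(2,\C)$. After reparametrizing the root component by this limit, we may therefore replace $\phi_{0}^{\nu}$ by the identity without affecting (S1)--(S4). Then $f_{0}$ is the graph of $v$, and (S2) says that
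\begin{equation}\label{EqShrink}
\phi_{\alpha}^{\nu}\to z_{0\alpha}\quad\text{in }C^{\infty}_{\loc}(\Sigma_{\alpha}\setminus\{z_{\alpha0}\})\qquad\text{for }\alpha\neq0.
\end{equation}

We claim that $z_{0\alpha}=0$ for every $\alpha\neq0$. Suppose that some branch of the tree is attached to the root at a point $q\ne0$. The maps $f_{\nu}$ converge uniformly near $q$, so by \eqref{EqShrink} and (S1) every component of this branch is constant. A vertex of the branch farthest from the root has only one nodal point, so by stability it carries a marked point $z_{i}$. Then (S3) and \eqref{EqShrink} give $y_{i}^{\nu}\to q$, contradicting $y_{i}^{\nu}\to0$. This proves the claim.

Finally we reparametrize each $\Sigma_{\alpha}$, $\alpha\ne0$, by a fixed M\"obius transformation so that $z_{\alpha0}=\infty$. Now \eqref{EqShrink} reads $\phi_{\alpha}^{\nu}\to0$ in $C^{\infty}_{\loc}(\C)$.

\step{3} \emph{The bubbles.} For $\alpha\ne0$, Step 2 and (S1) show that $f_{\alpha}$ maps into the fiber $\{0\}\times\T\times M$. There the almost complex structure is $i\oplus J$. A holomorphic sphere in $\T$ lifts to $\g_{\C}$ and is thus constant. Let $u_{\alpha}$ be the $M$-component of $f_{\alpha}$. It is a $J$-holomorphic sphere in $M=P(M)_{\zeta}$, it is constant if and only if $f_{\alpha}$ is, and
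\begin{equation}\label{EqBubbleEnergy}
\int f_{\alpha}^{*}\Omega=E(u_{\alpha}).
\end{equation}

Let $K\subset\Sigma_{\alpha}\setminus Z_{\alpha}$ be compact. For large $\nu$ we have $\phi_{\alpha}^{\nu}(K)\subset B_{\rho}$, where $v_{\nu}=w_{\nu}$. On $K$, the map $u_{\nu}\circ\varphi_{\zeta}\circ\phi_{\alpha}^{\nu}$ into $\varphi_{\zeta}^{*}P(M)=B\times M$ is therefore obtained from $f_{\nu}\circ\phi_{\alpha}^{\nu}$ by forgetting the $\T$-component. By (S1) it converges to $u_{\alpha}$ in $C^{\infty}$.

\step{4} \emph{The polystable vortex.} Form a tree by identifying the roots of all the $T_{\zeta}$, $\zeta\in S$, to a single vertex $0$. Assign to this vertex the surface $\Sigma$ and the vortex $(A,u_{0})$. By Step 2 and (S3), any special point on the root of $T_{\zeta}$ lies at the origin, so there is at most one. Place it at $\zeta\in\Sigma$. All other components and special points are kept as they are.

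The $M$-component of $f_{0}(0)$ is $u_{0}(\zeta)$. So (Connectedness) and (Polystability) follow from the corresponding properties of the stable maps, together with Step 3. We have obtained a polystable vortex, with $Z_{0}=\{\zeta\in S\mid T_{\zeta}\ne\{0\}\}$.

If $\zeta\in S\setminus Z_{0}$, then (S1) shows that $f_{\nu}$ converges in $C^{\infty}$ on all of $\CP$, so $(A_{\nu},u_{\nu})$ converges smoothly near $\zeta$. With (G1), Proposition \ref{PropModulo}, and Step 3, this proves (Map), with $C^{\infty}_{\loc}$-convergence of the rescaled maps. The (Rescaling) axiom follows from Step 2 and (S2), and the (Marked point) axiom from (S3).

\step{5} \emph{The energy.} Fix $\zeta\in S$ again, and let $0<\eps\le\rho$. On $B_{\rho}$ we have
\[
f_{\nu}^{*}\Omega=\kappa\sigma+a_{\nu}^{*}\omega_{\T}+u_{\nu}^{*}\omega .
\]
By the first equation of \eqref{EqLocal}, the energy density \eqref{EqDensity} of $(A_{\nu},u_{\nu})$ is
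\[
e_{\nu}=\omega\bigl(\partial_{s}u_{\nu}+X_{\Phi_{\nu}},\,\partial_{t}u_{\nu}+X_{\Psi_{\nu}}\bigr)+\lambda^{2}|\mu(u_{\nu})|^{2}.
\]
Since $a_{\nu}$ is uniformly bounded, it follows that
\[
\bigl|e_{\nu}-f_{\nu}^{*}\Omega(\partial_{s},\partial_{t})\bigr|\le C\bigl(1+|du_{\nu}|+|da_{\nu}|^{2}\bigr).
\]
Here and below $C$ is independent of $\nu$ and $\eps$. H\"older's inequality and \eqref{EqBounds} give
\begin{equation}\label{EqCompare}
\Bigl|E\bigl(A_{\nu},u_{\nu};\varphi_{\zeta}(B_{\eps})\bigr)-\int_{B_{\eps}}f_{\nu}^{*}\Omega\Bigr|\le C\bigl(\eps^{2}+\eps+\eps^{2/3}\bigr).
\end{equation}
On the other hand, $f_{\nu}\to f_{0}$ smoothly outside $B_{\eps}$. So (S4) and \eqref{EqBubbleEnergy} imply
\begin{equation}\label{EqMass}
\lim_{\nu\to\infty}\int_{B_{\eps}}f_{\nu}^{*}\Omega=\int_{B_{\eps}}f_{0}^{*}\Omega+\sum_{\alpha\in T_{\zeta}\setminus\{0\}}E(u_{\alpha}).
\end{equation}
The energies of the smooth objects $f_{0}$ and $(A,u_{0})$ on these disks are $O(\eps^{2})$. Outside the disks $\varphi_{\zeta}(B_{\eps})$, the vortices converge smoothly to $(A,u_{0})$. Summing \eqref{EqCompare} and \eqref{EqMass} over $\zeta\in S$, we find
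\[
\limsup_{\nu\to\infty}\bigl|E(A_{\nu},u_{\nu})-E(A,\mathbf{u})\bigr|\le C\eps^{2/3}
\]
for all small $\eps$. This proves (Energy), and with it Theorem \ref{ThmMain}. \qed

\end{document}
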